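\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Rz}{Res_0}
\DeclareMathOperator*{\Ru}{Res_1}
\DeclareMathOperator*{\Rm}{Res_{\mathit m}}

\title[The spectral decomposition lemma]{A short proof of the spectral decomposition lemma for double sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Spreafico's formulas for the first three terms of the expansion at zero of the zeta function of a spectrally decomposable double sequence. The proof consists of one contour deformation and one application of dominated convergence. We also verify the hypotheses for sums of sequences, and show by two examples how the remainder terms in the original statement have to be understood.
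\end{abstract}

\maketitle

\section{Introduction}

Let $S=\{\lambda_{n,j}\}_{n,j=1}^\infty$ be a double sequence of complex numbers tending to infinity in a sector. When its exponent of convergence is finite, the series
\[
\zeta(s,S)=\sum_{n,j=1}^\infty\lambda_{n,j}^{-s}
\]
defines a holomorphic function in a right half plane. For $\lambda_{n,j}=n^2+j^2$ this is essentially an Epstein zeta function, whose expansion at zero is given by the Kronecker limit formula. If the $\lambda_{n,j}$ are the squared zeros of a suitable family of Bessel functions, the same expansion gives the determinant of the Laplace operator on a cone. In such examples each row of $S$ is well understood, but the zeta invariants of the rows form divergent series.

Spreafico \cite[Theorem 3.9]{Spr12} solved this problem for the class of spectrally decomposable sequences, building on \cite{Spr06} and on ideas of Br\"uning and Seeley \cite{BS}. His result, the spectral decomposition lemma, and its method have been used to compute the analytic torsion of cones \cite{HS1,HS2,Ver}. The proof writes $\zeta(s,S)$ as an iterated heat and contour integral of a series of logarithmic Gamma functions. It then subtracts the uniform asymptotics of the rows, expands the remaining series in the spectral parameter, and evaluates the terms by Hankel integrals. We know of no other proof in this generality. Lesch and Vertman \cite{LV} have a different method, based on a Fubini theorem for regularized sums, but it assumes a joint polyhomogeneous expansion of the resolvent trace.

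We keep the subtraction, and replace the rest by the following observation. A single linear map sends the logarithmic Gamma function of a row to its zeta function. This map kills polynomials, and sends a function bounded by $1$ and vanishing at the origin to a function which is $O(s)$ as $s\to0^+$, uniformly. The remainders can therefore be summed by dominated convergence, and no series has to be expanded in the spectral parameter. The tools are classical. Folding the contour onto a ray, after subtracting uniform asymptotics, is the method used for Bessel functions by Bordag, Elizalde, Geyer and Kirsten \cite{BEK,BGKE}, and our argument can be seen as an abstract form of theirs. For a simple sequence, the folded integral is studied in \cite{FPS}, and the resulting values of $\zeta(0)$ and $\zeta'(0)$ are well known \cite{Vor,Spr06,HL}. We prove everything that we use.

Two points in the statement of \cite{Spr12} need care. First, the remainder written there as $o(u_n^{-r_0})$ is used in the proof as $O(u_n^{-r_0-\epsilon})$. We read it in the same way, since otherwise the theorem is false. Second, the hypotheses do not imply that $\zeta(s,S)$ is meromorphic at zero. We prove the formulas for the expansion as $s\to0^+$, which is the Laurent expansion whenever there is one. We then obtain meromorphy from uniform decay of the remainders, a property used tacitly in \cite{Spr12}.

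The paper is arranged as follows. Section \ref{s2} treats simple sequences. In Section \ref{s3} we prove the spectral decomposition lemma (Theorem \ref{main}) and the continuation across zero (Proposition \ref{mero}). The last two sections are not needed for the proof: Section \ref{s4} checks the hypotheses for sums of sequences, and Section \ref{s5} gives counterexamples for the two points above. References to \cite{Spr12} follow the numbering of the arXiv version.

\section{Zeta invariants of simple sequences}\label{s2}

Fix a sector $\Sigma=\{z\in\C: |\arg(z-c)|\leq\theta/2\}$, with $c>0$ and $0<\theta<\pi$. Let $\Lambda$ be its boundary, oriented counterclockwise, and let $D$ be the closure of $\C\setminus\Sigma$. Powers and logarithms take their principal values, and $\|f\|=\sup_D|f|\in[0,\infty]$.

All our sequences lie in $\Sigma$. We enlarge the sector slightly once and for all; by Cauchy's theorem this changes none of the integrals below. Hypotheses made on the open complement of the original sector then hold on $D$, and there is $\eta>0$ such that
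\begin{equation}\label{sep}
|\mu-\lambda|\geq\eta|\mu|\qquad\text{for $\lambda\in D$ and $\mu$ in the original sector.}
\end{equation}

Let $T=\{\mu_j\}_{j=1}^\infty$ be a sequence of finite exponent of convergence and genus $p$, so that $\sum|\mu_j|^{-p-1}<\infty$. Its zeta function is $\zeta(s,T)=\sum\mu_j^{-s}$. Its {\it logarithmic Gamma function} is
\[
F_T(\lambda)=\log\Gamma(-\lambda,T)=-\sum_{j=1}^\infty\Big(\log\Big(1-\frac{\lambda}{\mu_j}\Big)+\sum_{m=1}^p\frac{\lambda^m}{m\mu_j^m}\Big).
\]
As in \cite{Spr12}, $T$ is called {\it totally regular of spectral type, of order $\beta$}, if
\[
F_T(\lambda)=\sum_{\alpha,k}a_{\alpha,k}(-\lambda)^\alpha\log^k(-\lambda)+o(|\lambda|^\beta)
\]
for large $\lambda\in D$. Here the sum is finite, $\alpha\geq\beta$, $k\in\{0,1\}$, and $k=1$ occurs only when $\alpha$ is a non negative integer. Infinite order means that this holds for every $\beta$.

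Let $\HH$ be the space of continuous functions on $D$ that are holomorphic in its interior, grow at most polynomially, and vanish at $0$. For $f\in\HH$ and large $\Re s$, set
\[
\ZZ f(s)=-\frac{s}{2\pi i}\int_\Lambda\lambda^{-s-1}f(\lambda)\,d\lambda.
\]
We use the same symbol for its meromorphic continuation.

\begin{lem}\label{l1}
We have $F_T\in\HH$ and $\ZZ F_T(s)=\zeta(s,T)$. If $Q\in\HH$ is a polynomial, then $\ZZ Q=0$.
\end{lem}

\begin{proof}
By \eqref{sep}, the series $F_T'(\lambda)=\sum_j(\lambda/\mu_j)^p(\mu_j-\lambda)^{-1}$ is dominated on $D$ by $\eta^{-1}|\lambda|^p\sum_j|\mu_j|^{-p-1}$. Since $D$ is star shaped about $0$, it follows that $F_T\in\HH$. For $\Re s>p+1$, integration by parts and Cauchy's formula in $\Sigma$ give
\[
\ZZ F_T(s)=\sum_j\frac1{2\pi i}\int_\Lambda\frac{\lambda^{-s}(\lambda/\mu_j)^p}{\lambda-\mu_j}\,d\lambda=\sum_j\mu_j^{-s}.
\]
The last claim is Cauchy's theorem in $\Sigma$.
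\end{proof}

Let $C\subset D$ be the circle with diameter $[-1,c/2]$, oriented counterclockwise, and put
\[
Kf(s)=\frac1{2\pi i}\int_C\frac{\lambda^{-s}-1}{s}\,f(\lambda)\,\frac{d\lambda}{\lambda}.
\]
This is an entire function of $s$, and it is $O(\max_C|f|)$ uniformly on compact sets.

\begin{lem}\label{l2}
Let $f\in\HH$, and suppose that
\begin{equation}\label{exp}
f(-x)=\sum_{\alpha,k}a_{\alpha,k}\,x^\alpha\log^kx+w(x),\qquad x\geq1,
\end{equation}
where the sum is finite, the $\alpha$ are real, $k\in\{0,1\}$, and $w(x)=O(x^\beta)$. Then $\ZZ f$ extends meromorphically to $\Re s>\beta$, where
\begin{equation}\label{key}
\ZZ f(s)=s^2Kf(s)-\frac{s\sin\pi s}{\pi}\Big(\sum_{\alpha,k}\frac{a_{\alpha,k}}{(s-\alpha)^{k+1}}+\int_1^\infty x^{-s-1}w(x)\,dx\Big).
\end{equation}
\end{lem}

\begin{proof}
For large $\Re s$, deform $\Lambda$ inside $D$ into the path that runs from $-\infty$ to $-1$ above the negative axis, clockwise around $C$, and back to $-\infty$ below the axis. Since $\int_Cf(\lambda)\lambda^{-1}d\lambda=2\pi if(0)=0$, the circle contributes $s^2Kf(s)$. The two half lines contribute $-\pi^{-1}s\sin\pi s\int_1^\infty x^{-s-1}f(-x)\,dx$. Now insert \eqref{exp}.
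\end{proof}

Let $\E$ be the space of those $f\in\HH$ that have an expansion \eqref{exp} with all $\alpha\geq0$ and $w(x)\to0$ as $x\to\infty$. The coefficients and the remainder are then unique, and we denote them by $a_{\alpha,k}(f)$ and $w_f$. If $T$ is totally regular of order $\leq0$, then $F_T\in\E$.

\begin{corol}\label{cor}
\begin{enumerate}
\item If $f\in\E$, then $\ZZ f$ is meromorphic for $\Re s>0$, and
\[
\ZZ f(s)=-a_{0,1}(f)-a_{0,0}(f)s+o(s)\qquad\text{as }s\to0^+.
\]
\item There is a locally bounded function $M$ on $\C$ such that, for all bounded $f\in\HH$,
\[
|\ZZ f(s)|\leq M(s)\,\frac{|s|^2}{\Re s}\,\|f\|,\qquad\Re s>0.
\]
\item If $T$ is totally regular of order $\beta$, then $\zeta(s,T)$ is meromorphic for $\Re s>\beta$, with at most simple poles.
\end{enumerate}
\end{corol}

\begin{proof}
All three statements are read off \eqref{key}. For (1), the terms with $\alpha>0$ contribute $O(s^2)$, and $s\int_1^\infty x^{-s-1}w_f(x)\,dx\to0$ because $w_f(x)\to0$. For (2), take the empty sum and $w(x)=f(-x)$. For (3), the double poles in the bracket lie at integers, where $\sin\pi s$ vanishes.
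\end{proof}

\section{Spectral decomposition}\label{s3}

Let $S=\{\lambda_{n,j}\}$ be a double sequence in $\Sigma$ with finite exponent of convergence. Let $U=\{u_n\}$ be a totally regular sequence of order $u'\leq0$ and exponent $r_0$, and let $\kappa>0$. The rescaled rows are $\widetilde S_n=\{u_n^{-\kappa}\lambda_{n,j}\}_{j=1}^\infty$. As in \cite{Spr12}, it is understood that the branches satisfy $\lambda_{n,j}^{-s}=u_n^{-\kappa s}(u_n^{-\kappa}\lambda_{n,j})^{-s}$. In the situation below this is automatic if $u_n>0$ or $\kappa\leq2$.

\begin{defi}\label{def}
The sequence $S$ is {\it spectrally decomposable over $U$}, with power $\kappa$ and length $\ell$, if:
\begin{enumerate}
\item each $\widetilde S_n$ lies in $\Sigma$ and is totally regular of order $\leq0$;
\item there are real numbers $u'<\sigma_0<\dots<\sigma_\ell\leq r_0$, functions $\phi_{\sigma_h}$ on $D$, polynomials $Q_n$ with $Q_n(0)=0$, and $\epsilon>0$, such that
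\begin{equation}\label{dec}
F_{\widetilde S_n}=\sum_{h=0}^\ell u_n^{-\sigma_h}\phi_{\sigma_h}+Q_n+R_n,\qquad\|R_n\|=O(|u_n|^{-r_0-\epsilon})\ \text{ as }n\to\infty.
\end{equation}
\end{enumerate}
\end{defi}

Definition 3.1 of \cite{Spr12} is the case $Q_n=\sum_lP_{\rho_l}u_n^{-\rho_l}\log u_n$, where the $P_{\rho_l}$ are polynomials vanishing at $0$. The uniform bound on $R_n$ is the one used in the proof of Lemma 3.5 there. We fix $n_0$ such that $\|R_n\|<\infty$ and $|u_n|\geq1$ for $n\geq n_0$. Note that $\sum_{n\geq n_0}\|R_n\|<\infty$.

Nothing has been assumed about the functions $\phi_{\sigma_h}$. The next lemma shows that the quantities in the theorem make sense; it replaces Lemma 3.2 of \cite{Spr12}, which is stated there without a detailed proof.

\begin{lem}\label{l3}
The functions $\phi_{\sigma_h}$ and $R_n$ belong to $\E$.
\end{lem}

\begin{proof}
The space $\E$ is closed under uniform limits. Indeed, two elements of $\E$ at finite distance have the same unbounded terms in \eqref{exp}, and the existence of a limit as $x\to\infty$ is preserved by uniform convergence. So it suffices to show that $d(\phi_{\sigma_h})=0$, where $d(f)=\inf_{g\in\E}\|f-g\|$.

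Put $g_n=\sum_hu_n^{-\sigma_h}\phi_{\sigma_h}$. By \eqref{dec}, $d(g_n)\leq\|R_n\|=o(|u_n|^{-r_0})$. The vectors $(u_n^{-\sigma_h})_h$, $n\geq n_0$, span $\C^{\ell+1}$, because their coordinates have different orders of growth. Hence each $\phi_{\sigma_h}$ is a finite linear combination of these $g_n$, and $d(\phi_{\sigma_h})<\infty$. If $h$ were the least index with $d(\phi_{\sigma_h})>0$, the triangle inequality would give $d(g_n)\sim d(\phi_{\sigma_h})|u_n|^{-\sigma_h}$. This is impossible, since $\sigma_h\leq r_0$. The claim for $R_n$ now follows from \eqref{dec}.
\end{proof}

Following \cite{Spr12}, we define, for large $\Re s$ and $k=0,1$,
\begin{align*}
\Phi_{\sigma_h}(s)&=\int_0^\infty t^{s-1}\frac1{2\pi i}\int_\Lambda\frac{\e^{-\lambda t}}{-\lambda}\phi_{\sigma_h}(\lambda)\,d\lambda\,dt,\\
A_{0,k}(s)&=\sum_{n=1}^\infty\Big(a_{0,k}(F_{\widetilde S_n})-\sum_{h=0}^\ell a_{0,k}(\phi_{\sigma_h})u_n^{-\sigma_h}\Big)u_n^{-\kappa s}.
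\end{align*}
Since $\Re\lambda\geq|\lambda|\cos(\theta/2)$ on $\Lambda$, we may integrate first in $t$. Since $Q_n$ has no constant or logarithmic term, it does not affect the $a_{0,k}$. Thus
\begin{equation}\label{ident}
\frac{s}{\Gamma(s)}\Phi_{\sigma_h}(s)=\ZZ\phi_{\sigma_h}(s),\qquad A_{0,k}(s)=\sum_{n=1}^\infty a_{0,k}(R_n)u_n^{-\kappa s}.
\end{equation}
For $n\geq n_0$ the function $R_n$ is bounded, so $a_{0,1}(R_n)=0$ and $|a_{0,0}(R_n)|\leq\|R_n\|$. In particular, the $A_{0,k}$ are holomorphic for $\Re s>-\epsilon/\kappa$.

We write $\mathrm{Res}_m$ for the coefficient of $(s-a)^{-m}$ in the expansion of a function at $s=a$, and $\mathrm{Res}_0\,\zeta'$ for the coefficient of $s-a$ in that of $\zeta$. For $\zeta(s,S)$ and $\Phi_{\sigma_h}(s)$ we use the expansion as $s\to0^+$. If the function is meromorphic at zero, these are its Laurent coefficients. We abbreviate
\[
\varphi_{h,m}=\Rm_{s=0}\Phi_{\sigma_h}(s),\qquad z_{h,m}=\Rm_{s=\sigma_h}\zeta(s,U),\qquad z_h'=\Rz_{s=\sigma_h}\zeta'(s,U).
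\]
By Corollary \ref{cor} and \eqref{ident}, the numbers $\varphi_{h,2}$, $\varphi_{h,1}$, $z_{h,m}$ and $z_h'$ always exist.

\begin{teo}[Spectral decomposition lemma]\label{main}
Let $S$ be spectrally decomposable over $U$, with power $\kappa$ and length $\ell$. Then $\zeta(s,S)$ extends meromorphically to $\Re s>0$, and, as $s\to0^+$,
\begin{equation}\label{res}
\zeta(s,S)=\frac{s}{\Gamma(s)}\sum_{h=0}^\ell\Phi_{\sigma_h}(s)\zeta(\kappa s+\sigma_h,U)-A_{0,1}(s)-sA_{0,0}(s)+o(s).
\end{equation}
Consequently,
\begin{align*}
\Ru_{s=0}\zeta(s,S)={}&\frac1\kappa\sum_{h=0}^\ell\varphi_{h,2}z_{h,1},\\
\Rz_{s=0}\zeta(s,S)={}&\sum_{h=0}^\ell\Big(\varphi_{h,2}z_{h,0}+\frac1\kappa(\varphi_{h,1}+\gamma\varphi_{h,2})z_{h,1}\Big)-A_{0,1}(0),\\
\Rz_{s=0}\zeta'(s,S)={}&\frac1\kappa\sum_{h=0}^\ell\Big(\varphi_{h,0}+\gamma\varphi_{h,1}+\Big(\frac{\gamma^2}2-\frac{\pi^2}{12}\Big)\varphi_{h,2}\Big)z_{h,1}\\
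&+\sum_{h=0}^\ell\Big((\varphi_{h,1}+\gamma\varphi_{h,2})z_{h,0}+\kappa\varphi_{h,2}z_h'\Big)-A_{0,0}(0)-A_{0,1}'(0),
\end{align*}
where $\gamma$ is Euler's constant. The last formula holds whenever its right side is defined, that is, whenever $\varphi_{h,0}$ exists for each $h$ with $z_{h,1}\neq0$.
\end{teo}

\begin{proof}
Apply $\ZZ$ to \eqref{dec}, multiply by $u_n^{-\kappa s}$, and sum over $n$. By Lemma \ref{l1}, for large $\Re s$,
\begin{equation}\label{sum}
\zeta(s,S)=\sum_{h=0}^\ell\ZZ\phi_{\sigma_h}(s)\,\zeta(\kappa s+\sigma_h,U)+\sum_{n=1}^\infty u_n^{-\kappa s}\ZZ R_n(s).
\end{equation}
By Corollary \ref{cor}(1) and (3), each term on the right is meromorphic for $\Re s>0$. By Corollary \ref{cor}(2), the sum over $n\geq n_0$ converges locally uniformly there. This gives the continuation.

In view of \eqref{ident}, equation \eqref{res} says that
\[
\sum_{n=1}^\infty u_n^{-\kappa s}\,\frac{\ZZ R_n(s)+a_{0,1}(R_n)+a_{0,0}(R_n)s}{s}\longrightarrow0\qquad\text{as }s\to0^+.
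\]
Each term tends to zero by Corollary \ref{cor}(1). For $n\geq n_0$ and $0<s\leq1$, the $n$-th term is at most $(M(s)+1)\|R_n\|$ in modulus, by Corollary \ref{cor}(2). Dominated convergence proves \eqref{res}.

The three formulas are the coefficients of $s^{-1}$, $1$ and $s$ in \eqref{res}, computed from
\begin{align*}
\frac{s}{\Gamma(s)}&=s^2\Big(1+\gamma s+\Big(\frac{\gamma^2}2-\frac{\pi^2}{12}\Big)s^2+O(s^3)\Big),\\
\zeta(\kappa s+\sigma_h,U)&=\frac{z_{h,1}}{\kappa s}+z_{h,0}+\kappa z_h's+O(s^2),\\
\Phi_{\sigma_h}(s)&=\frac{\varphi_{h,2}}{s^2}+\frac{\varphi_{h,1}}{s}+o(s^{-1}).
\end{align*}
The more precise form $\varphi_{h,0}+o(1)$ of the last error term is needed only for the coefficient of $s$, and only if $z_{h,1}\neq0$.
\end{proof}

These are the formulas of \cite[Theorem 3.9]{Spr12}. The proofs of Lemmas 3.5--3.7 there sum the remainders at infinity over $n$, and treat the Mellin integrals of the remainders as regular at zero. This requires some uniform decay (see Section \ref{s5}). Once such decay is granted, formula \eqref{key} also continues the zeta function across zero.

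\begin{prop}\label{mero}
Suppose in addition that, for some $\delta>0$ and uniformly in $n$ and $x\geq1$,
\[
w_{\phi_{\sigma_h}}(x)=O(x^{-\delta}),\qquad w_{R_n}(x)=O(|u_n|^{-r_0-\delta}x^{-\delta}).
\]
Then $\zeta(s,S)$ and the $\Phi_{\sigma_h}(s)$ are meromorphic at zero, with poles of order at most $1$ and $2$ respectively. All the coefficients in Theorem \ref{main} then exist and are Laurent coefficients.
\end{prop}

\begin{proof}
We may assume $\delta\leq\epsilon$. Lemma \ref{l2} continues $\ZZ\phi_{\sigma_h}$ and $\ZZ R_n$ to $\Re s>-\delta$, and shows that they are regular at zero. For $n\geq n_0$ the finite sum in \eqref{key} reduces to $a_{0,0}(R_n)/s$. So $\ZZ R_n$ is holomorphic in this half plane, and is $O(|u_n|^{-r_0-\delta})$ locally uniformly. Hence \eqref{sum} converges locally uniformly for $\Re s>-\min(\delta,\delta/\kappa)$, and the claim follows from \eqref{ident} and Corollary \ref{cor}(3).
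\end{proof}

\begin{rem}
The same argument applies if uniformity in $\lambda$ is understood term by term in the expansion at infinity, so that the $R_n$ may all be unbounded. Precisely, replace the bound on $\|R_n\|$ by the following assumptions: the $\phi_{\sigma_h}$ lie in $\E$, the decay conditions of Proposition \ref{mero} hold, the exponents $\alpha$ of the $R_n$ lie in a fixed finite set, and $\max_C|R_n|$ and all the $a_{\alpha,k}(R_n)$ are $O(|u_n|^{-r_0-\delta})$. Then \eqref{key} continues \eqref{sum} term by term across zero, and gives
\[
\ZZ R_n(s)+a_{0,1}(R_n)+a_{0,0}(R_n)s=O(|s|^2|u_n|^{-r_0-\delta})
\]
in a fixed disc about zero. Summing over $n$ yields \eqref{res} with error $O(s^2)$, and hence the three formulas.
\end{rem}

\section{Sums of sequences}\label{s4}

We check that Theorem \ref{main} and Proposition \ref{mero} apply to the sums considered in the applications of \cite{Spr12}. Let $U=\{u_n\}$ and $T=\{\mu_j\}$ be totally regular of infinite order, with $u_n>0$. Put $\lambda_{n,j}=u_n+\mu_j$ and $\kappa=1$, and take $c<1$. For a small $\epsilon>0$, write
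\[
G(z)=\log\Gamma(z,T)=\sum_{\alpha\geq-r_0}(a_{\alpha,0}+a_{\alpha,1}\log z)z^\alpha+r(z),\qquad r(z)=O(|z|^{-r_0-\epsilon}).
\]
If $p$ is the genus of $T$, then $F_{\widetilde S_n}(\lambda)$ and $G((1-\lambda)u_n)-G(u_n)$ have the same derivative of order $p+1$, and both vanish at $0$. So they differ by a polynomial in $\HH$. The terms $a_{\alpha,1}((1-\lambda)^\alpha-1)u_n^\alpha\log u_n$ are also such polynomials. Hence \eqref{dec} holds with
\begin{align*}
\phi_{-\alpha}(\lambda)&=a_{\alpha,0}\big((1-\lambda)^\alpha-1\big)+a_{\alpha,1}(1-\lambda)^\alpha\log(1-\lambda),\\
R_n(\lambda)&=r((1-\lambda)u_n)-r(u_n),
\end{align*}
because $|1-\lambda|$ is bounded below on $D$. The binomial series shows that each $w_{\phi_{-\alpha}}$ decays like a power, and $w_{R_n}(x)=r((1+x)u_n)$. Proposition \ref{mero} therefore applies. We also read off $A_{0,1}=0$ and $A_{0,0}(s)=-\sum_nr(u_n)u_n^{-s}$, in agreement with \cite[Lemma 4.7]{Spr12}.

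\section{Two examples}\label{s5}

Take $u_n=n$, $\kappa=1$ and $\lambda_{n,j}=nj^2$, so that $r_0=1$ and the zeta function is $\zeta_R(s)\zeta_R(2s)$, where $\zeta_R$ is the Riemann zeta function. The sequences $\{n\}$ and $\{j^2\}$ are totally regular of infinite order, by Stirling's formula and by the product formula for $\sinh$. Now, in the $n$-th row, multiply the single entry of index $j_n$ by $\e^{t_n}$, where $0<t_n\leq1$, and call the resulting sequence $S$. Its rows are still totally regular of infinite order, and
\[
F_{\widetilde S_n}=F_{\{j^2\}}+R_n,\qquad R_n(\lambda)=\int_0^{t_n}\frac{-\lambda}{j_n^2\e^t-\lambda}\,dt.
\]
Thus $a_{0,0}(R_n)=t_n$, and $\|R_n\|=O(t_n)$ by \eqref{sep}. Moreover $\zeta(s,S)=\zeta_R(s)\zeta_R(2s)+H(s)$, where
\[
H(s)=-\sum_{n=1}^\infty(nj_n^2)^{-s}(1-\e^{-st_n}).
\]
In both examples this series converges for $\Re s>0$.

\subsection{A remainder $o(u_n^{-r_0})$ is not enough}
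Let $j_n=1$ and $t_n=1/(n\log(n+2))$. Then $\|R_n\|=o(u_n^{-r_0})$, but the series $A_{0,0}(0)=\sum t_n$ diverges. By Fatou's lemma, $H(s)/s\to-\infty$ as $s\to0^+$. So neither side of the third formula of Theorem \ref{main} exists.

\subsection{Decomposability does not imply meromorphy at zero}
Let $j_n=2^{2^n}$ and $t_n=2^{-n}$. Then $\|R_n\|$ decays faster than every power of $u_n$, so $S$ is spectrally decomposable. We have $H(s)=-s+o(s)$ as $s\to0^+$, in accordance with Theorem \ref{main}. However, $1-\e^{-st_n}\leq st_n$ gives
\[
\frac{H(s)+s}{s^2}\geq\sum_{n=1}^\infty t_n\,\frac{1-j_n^{-2s}}{s},\qquad s>0.
\]
Each term on the right is positive and tends to $2\log2$, so the left side tends to infinity. Hence $\zeta(s,S)$ is not meromorphic at zero, and the additional hypothesis of Proposition \ref{mero} cannot be dropped.

\end{document}
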